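\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\dbar}{\bar\partial}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\ext}{\operatorname{ext}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Tailoring a real quintic]{Tailoring a real quintic: infinitely many Lagrangian rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quintic threefold has infinitely many anti-symplectic involutions whose fixed loci are pairwise non-homeomorphic rational homology spheres. The $k$-th fixed locus is Seifert fibered over $S^2(2,2k,4k)$ and its first homology group has order $4k$. Infinitely many of these Lagrangians can be placed in a single non-zero homology class.
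\end{abstract}

\maketitle

\section{Introduction}
The quintic threefold $X\subset\CP^4$ with the Fubini--Study form is the basic compact example in mirror symmetry. Closed Lagrangians in it are hard to come by. The most accessible are the \emph{real Lagrangians}, that is, the fixed loci of anti-symplectic involutions. Of particular interest are the rational homology spheres $L$, whose special Lagrangian representatives Joyce \cite{Joyce} proposed to count with the weight $|H_1(L;\Z)|$. Real algebraic quintics supply only finitely many topological types of Lagrangians, since the non-singular real quintic forms make up a semialgebraic set. Our main result, Theorem \ref{thm:main}, says that this finiteness is lost in symplectic geometry. For every $k\ge1$ the quintic contains a connected real Lagrangian $L_k$ which is a rational homology sphere of weight $4k$. It is aspherical for $k\ge2$. The weights stay unbounded even if the homology class is fixed.

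In \cite{RZ} and \cite{Z} the pair-of-pants, from which hypersurfaces are sewn, is replaced by an ambient isotopic model. We also replace the quintic by an isotopic model, but we put a twist in one of the seams. The twisted model is still symplectic and invariant under complex conjugation. The isotopy, however, is not equivariant, and this lets the real part change. Our pieces are coarser than pairs-of-pants. The quintic is close to the union of a hyperplane and a quartic, and the way these are joined is recorded by a curve in a K3 surface. The K3 surface is in turn close to the union of two quadrics. We twist the curve in one quadric and absorb the twist by a non-real loop of algebraic curves in the other. As a result the real part of the curve winds arbitrarily many times around a torus in the real K3 surface.

Real Lagrangians in the quintic which are compatible with an SYZ fibration were studied in \cite{CMS}, \cite{AP} and \cite{Matessi}. Mak and Ruddat \cite{MR} built Lagrangian rational homology spheres from tropical curves, including several hundred disjoint ones in the mirror quintic. We know of no earlier infinite family of topological types in the quintic, either of real Lagrangians or of Lagrangian rational homology spheres. All real Lagrangians in a closed symplectic manifold are cobordant \cite{Kim}, and Smith theory bounds their mod 2 Betti numbers. Our examples show that in the quintic there is no such bound on integral homology. The twist is a real version of the braiding of symplectic surfaces from \cite{FS} and \cite{ADK}, and the idea of gluing real algebraic pieces in a non-algebraic way goes back to \cite{IS}. The construction is purely symplectic: we do not claim that the $L_k$ have special Lagrangian representatives.

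\section{The pieces and the twist}

\subsection{Notations}
We use homogeneous coordinates $z=(x_1,x_2,u,v)$ on $\CP^3$ and $(z,w)$ on $\CP^4$, so that $\CP^3$ is the hyperplane $w=0$. The Fubini--Study form is denoted by $\omega$, and the bundle $\OO(5)$ carries its standard metric and connection. The complex conjugation $\conj$ reverses $\omega$ and acts on smooth sections of $\OO(5)$. Invariant sections are called {\bf real}, and we write $\R Y$ for the real part of an invariant set $Y$.

Let $R_\theta$ be the rotation of the $(x_1,x_2)$-plane by the angle $\theta$. This circle action on $\CP^3$ is holomorphic and Hamiltonian, and it commutes with $\conj$. We normalize its Hamiltonian $\mu$ so that the time $t$ flow is $R_{2\pi t}$ and $\mu\circ\conj=-\mu$.

It is convenient to draw real parts in the double cover $S^3\subset\R^4$ of $\RP^3$. There we put $\xi=x_1+ix_2$ and $\eta=u+iv$. The map $\eta$ identifies the quotient of $S^3$ by the rotations with the closed unit disk. An integer $k\ge1$ is fixed until the last paragraph of the paper.

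\subsection{Two quadrics, a curve and a K3 surface}\label{sec:pieces}
Let $Q_1,Q_2\subset\CP^3$ be the smooth rotation invariant quadrics given by
$$
q_1=x_1^2+x_2^2+u^2-2v^2,\qquad q_2=2x_1^2+2x_2^2-u^2-v^2.
$$
Since $q_2-2q_1=3(v-u)(v+u)$, the curve $E=Q_1\cap Q_2$ is the union of two smooth conics $E_\pm=Q_1\cap\{u=\pm v\}$. They cross at the two {\bf nodes} $[1:\pm i:0:0]$, and away from the nodes the quadrics are transverse. On $E_+$ we use the coordinate $\zeta=(x_1+ix_2)/v$. The nodes are $\zeta=0,\infty$, the conjugation is $\zeta\mapsto1/\bar\zeta$, and $R_\theta$ multiplies $\zeta$ by $e^{i\theta}$. The restriction of $\mu$ to $E_+$ is a strictly monotone function of $|\zeta|$ with image some interval $[-m,m]$.

Let $g(z)$ be a generic real quintic form close to $x_1(x_1^2+x_2^2+u^2+v^2)^2$. It cuts out smooth curves $C_i\subset Q_i$ and a set $D\subset E$ of twenty distinct smooth points. Its real zero set is $C^1$-close to the plane $x_1=0$, which is transverse to $\R Q_1$, $\R Q_2$ and $\R E$. Hence exactly two of the ten points $\zeta_1,\dots,\zeta_{10}$ of $D\cap E_+$ are real, say $\zeta_1$ and $\zeta_2$. By genericity the other eight have distinct absolute values. We number them so that $\zeta_3$ and $\zeta_4$ are conjugate.

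Next we choose a generic positive definite real quartic form $p(z)$. It defines a smooth surface, and it does not vanish on $D$ or on the circles $|\zeta|=|\zeta_j|$ in $E_+$. For small $\delta>0$ the quartic
$$
f=\delta p-q_1q_2
$$
defines a smooth real K3 surface $S=S_\delta\subset\CP^3$.

Let us describe its real part. On $S^3$ we have $q_1=1-3v^2$ and $q_2=2-3|\eta|^2$. The set where $q_1,q_2\ge0$ is the solid torus lying over the convex region
$$
K=\{\eta\ :\ v^2\le 1/3,\ |\eta|^2\le 2/3\}.
$$
The boundary of $K$ consists of two horizontal segments, which come from $Q_1$, and two circular arcs, which come from $Q_2$. The upper right and lower left corners come from $E_+$, and the other two from $E_-$. The set where $q_1,q_2\le0$ is a pair of antipodal balls. The set $\{f\le0\}\subset S^3$ is obtained by slightly shrinking these three pieces and rounding their corners. Thus $\R S$ is the disjoint union of a torus $T$ and a sphere $\Sigma$.

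\subsection{The twist}\label{sec:twist}
Choose an odd smooth function $h$ with compact support in $(-m,m)$ such that
$$
h'=k\ \text{ near }0,\qquad h'=-k\ \text{ near }\mu(\zeta_3),\mu(\zeta_4),\qquad h'=0\ \text{ near }\mu(\zeta_j),\ j\ge5.
$$
Let $\kappa$ be a cut-off function of $|u-v|^2/|z|^2$, equal to $1$ near $E_+$. If its support is small enough, then the function $H=\kappa\cdot h(\mu)$ on $Q_1$ vanishes near $E_-$. The {\bf twist} $\psi_t$, $0\le t\le1$, is the Hamiltonian flow of $H$. It commutes with $\conj$ because $H\circ\conj=-H$. We will use three properties of this flow.

First, $\psi_t$ is the identity near $E_-$, and near $E_+$ it rotates each point by the angle $2\pi t\,h'(\mu)$. So it preserves $E$. Near each point of $D$ the angle is constant, and there $\psi_t$ is holomorphic.

Second, only four points of the set $D_t=\psi_t(D)$ move. The points $\zeta_1,\zeta_2$ make $k$ turns in one direction, and $\zeta_3,\zeta_4$ make $k$ turns in the other. In particular $D_1=D$, and
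\begin{equation}\label{eq:abel}
\zeta_1(t)\cdots\zeta_{10}(t)\ \text{ does not depend on } t.
\end{equation}
The non-real pair is moved only in order to ensure \eqref{eq:abel}.

Third, on $\R Q_1$ we have $\mu=0$ and $dH=k\kappa\,d\mu$. So $\psi_1$ turns each parallel of the sphere $\R Q_1$ by the angle $2\pi k\kappa$. It is the identity near $\R E$, and it makes $k$ full twists in the annulus between $\R E_-$ and $\R E_+$.

\subsection{The manifolds $L_k$}\label{sec:model}
Split $S^3$ along the torus $F=\{|\xi|=|\eta|\}$ into the solid tori $O=\{|\xi|\le|\eta|\}$ and $N=\{|\xi|\ge|\eta|\}$. Split $F$ into the two annuli
$$
F_\pm=\{\pm\Re(\xi\eta^{2k})\ge0\}\cap F.
$$
Take $O$ and three copies $N_+,N_0,N_-$ of $N$, and glue them by the identity maps according to the rule
\begin{equation}\label{eq:rule}
\begin{array}{ll}
\text{along }F_+: & O\text{ to }N_+\ \text{ and }\ N_0\text{ to }N_-,\\
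\text{along }F_-: & O\text{ to }N_-\ \text{ and }\ N_0\text{ to }N_+.
\end{array}
\end{equation}
The four pieces are arranged cyclically around each of the two circles in $F_+\cap F_-$, so the result is a closed connected 3-manifold $\widetilde L_k$. The antipodal map exchanges $F_+$ and $F_-$. It therefore induces a free involution of $\widetilde L_k$ which preserves $O$ and $N_0$ and exchanges $N_+$ and $N_-$. We define $L_k$ to be the quotient.

\begin{lemma}\label{lemma:model}
The manifold $L_k$ is a rational homology sphere with $|H_1(L_k;\Z)|=4k$. It is Seifert fibered over $S^2(2,2k,4k)$, and it is aspherical for $k\ge2$.
\end{lemma}

\begin{proof}
The circle action $(\xi,\eta)\mapsto(e^{2ki\theta}\xi,e^{-i\theta}\eta)$ preserves $F_\pm$, so it defines actions on $\widetilde L_k$ and $L_k$. In $L_k$ the cores of $O$, $N_\pm$ and $N_0$ have stabilizers of orders $2$, $2k$ and $4k$, and all other orbits are free. The orbit space of $\widetilde L_k$ is a sphere made of four bigons, and that of $L_k$ is its quotient by an involution with two fixed points. This gives the Seifert fibration. For $k\ge2$ the base orbifold is hyperbolic, so $L_k$ is aspherical.

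Let $\gamma$ be the class of a free orbit. Let $a_O,a_+,a_0,a_-$ be the classes of the $\xi$-circles $\eta=\text{const}$ on the boundaries of the four solid tori. The union of these boundaries in $\widetilde L_k$ is the product of an orbit with the graph which has two vertices and four edges joining them. Its first homology is generated by our five classes with the single relation
$$
a_++a_-=a_0+a_O,
$$
as each side runs once over all four edges. Every solid torus kills its meridian, which adds the relations
$$
a_O=0,\qquad 2k\,a_+=2k\,a_0=2k\,a_-=\gamma.
$$
Hence $\gamma=0$ and $H_1(\widetilde L_k)=(\Z/2k)^2$ with basis $a_+,a_-$. The involution exchanges $a_+$ and $a_-$, so the group of coinvariants is $\Z/2k$. Since $H_2(\Z/2;\Z)=0$, the five-term sequence of the covering reads
$$
0\to\Z/2k\to H_1(L_k)\to\Z/2\to0.
$$
Finally, a closed connected 3-manifold with finite $H_1$ is an orientable rational homology sphere.
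\end{proof}

\section{The involutions}
All smooth quintics in $\CP^4$ are symplectomorphic, so in the following statement it does not matter which one we take.

\begin{theorem}\label{thm:main}
Let $X\subset\CP^4$ be a smooth quintic. For every $k\ge1$ there is an anti-symplectic involution of $(X,\omega)$ whose fixed locus is homeomorphic to $L_k$. The involutions can be chosen so that infinitely many of the fixed loci represent the same non-zero class in $H_3(X;\Z)$.
\end{theorem}

The proof produces a path of symplectic hypersurfaces in $\CP^4$ from a complex quintic to a real symplectic one with real part $L_k$. We first build a path of curves on $Q_1\cup Q_2$, then move it to $S$, and then turn it into a path of hypersurfaces.

\subsection{Positive sections}
A smooth section $s$ of a holomorphic line bundle on a K\"ahler $n$-fold is called {\bf positive} if $|\dbar s|<|\partial s|$ at every zero of $s$. In a local trivialization this means that $i\,ds\wedge d\bar s\wedge\omega^{n-1}$ is a positive multiple of $\omega^n$ at the zeros. So positivity is preserved by smooth bundle automorphisms which cover symplectomorphisms, and in particular by multiplication by nowhere vanishing functions. We need the following known facts.

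\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item \textup{(Donaldson \cite{Donaldson})} The zero set of a positive section is a smooth symplectic submanifold.
\item \textup{(Moser, see \cite{MS})} The members of a smooth path of closed symplectic submanifolds are symplectomorphic.
\item \textup{(Beauville \cite{Beauville})} The monodromy group of the family of smooth quintic threefolds has finite index in $\operatorname{Sp}(H_3(X;\Z))$.
\end{enumerate}
\end{proposition}

By Moser's argument the monodromy in (3) is realized by symplectomorphisms of $X$.

\subsection{Proof of the main theorem}
We call a smooth section $G$ of $\OO(5)$ on $\CP^3$ {\bf admissible} if
\begin{enumerate}
\item its restrictions to $Q_1$ and $Q_2$ are positive;
\item every zero $e\in E$ of $G$ is a smooth point of $E$ with $p(e)\ne0$, and the differential $dG_e$ is complex linear and non-zero on $T_eE$.
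\end{enumerate}
The quadrics are transverse at such a point $e$, so both conditions depend only on the restriction of $G$ to $Q_1\cup Q_2$. The form $g$ is admissible.

\begin{proposition}\label{prop:path}
There is a smooth path $G_t$ of admissible sections such that $G_0=g$, and $G_1$ is real with zero set $\psi_1(C_1)$ on $Q_1$ and $C_2$ on $Q_2$.
\end{proposition}

\begin{proof}
We start on $E$. On $E_+$ we have
$$
g/v^5=\text{const}\cdot\zeta^{-5}\prod_{j=1}^{10}(\zeta-\zeta_j).
$$
Replace $\zeta_j$ by $\zeta_j(t)$. By \eqref{eq:abel} the coefficients of $\zeta^{5}$ and $\zeta^{-5}$ do not change. So the new section of $\OO_{E_+}(5)$ agrees with $g$ at both nodes. Together with $g|_{E_-}$ it defines a loop of holomorphic sections of $\OO_E(5)$ with zero sets $D_t$. These sections are real, since they are determined by $D_t$ and $g|_{E_-}$.

Next we extend to $Q_2$. As $E$ is a complete intersection, the complex quintic forms which restrict to the $t$-th section make up a non-empty affine space. Any such form cuts out on $Q_2$ a curve which is smooth at the points of $E$, because its zeros on $E$ are simple. We are free to add $q_1$ times any cubic, so by Bertini's theorem the generic curve is smooth everywhere. The forms giving singular curves thus have real codimension at least two. By general position there is a smooth loop $g_t$ of quintic forms with the prescribed restrictions to $E$, such that $g_0=g_1=g$ and each $g_t$ cuts out a smooth curve on $Q_2$. For $0<t<1$ the forms $g_t$ need not be real. This is the only step which is not equivariant.

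On $Q_1$ we use the twist. Lift $\psi_t$ to $\OO(5)|_{Q_1}$ by parallel transport along its trajectories, and let $\sigma_t$ be the image of $g|_{Q_1}$. The section $\sigma_t$ is real and positive, and its zero set is $\psi_t(C_1)$. Near a point of $D_t$ it is the product of a nowhere vanishing smooth function and a rotated copy of $g$. Hence its differential at this point is complex linear and non-zero along $E$.

It remains to match $\sigma_t$ with $g_t$. The ratio $\sigma_t/g_t$ is smooth and nowhere zero on $E$ and on a small neighborhood of the nodes in $Q_1$. It equals $1$ for $t=0$, so it has a logarithm $\lambda_t$ which depends smoothly on $t$, with $\lambda_0=0$. After shrinking the neighborhood, extend $\lambda_t$ to a smooth family of functions on $Q_1$, still with $\lambda_0=0$. The section $e^{-\lambda_t}\sigma_t-g_t$ on $Q_1$ vanishes on $E$ and near the nodes. The quadrics are transverse away from the nodes, so it extends to a smooth section $r_t$ on $\CP^3$ which vanishes on $Q_2$. We can do this smoothly in $t$ with $r_0=0$. Then $G_t=g_t+r_t$ restricts to $e^{-\lambda_t}\sigma_t$ on $Q_1$ and to $g_t$ on $Q_2$, so it is admissible.

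On $E$ both $\sigma_t$ and $g_t$ are real, so by continuity $\lambda_t\circ\conj=\bar\lambda_t$ there. Also $\lambda_1=0$ near the nodes. So by averaging we can make both the extension of $\lambda_1$ and the section $r_1$ real. The possible extensions form convex sets, hence the path can be chosen to end at these real ones.
\end{proof}

\begin{lemma}\label{lemma:K3}
For all small $\delta>0$ the restriction of $G_t$ to $S_\delta$ is positive for every $t$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta_j\to0$, times $t_j$ and zeros $y_j\in S_{\delta_j}$ of $G_{t_j}$ at which positivity fails. Passing to a subsequence, we may assume that $t_j\to t$, that $y_j\to y\in Q_1\cup Q_2$, and that the tangent planes of $S_{\delta_j}$ at $y_j$ converge to a complex plane $P$. Then $G_t(y)=0$ and
$$
|\dbar G_t|_P|\ge|\partial G_t|_P|.
$$
If $y\notin E$, then $P$ is tangent to $Q_1$ or $Q_2$, which contradicts condition (1).

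If $y\in E$, then $p(y)\ne0$, and $dq_1,dq_2$ are independent at $y$. In an affine chart the tangent plane at $y_j$ is the kernel of $q_2\,dq_1+q_1\,dq_2-\delta_j\,dp$. The equation $q_1q_2=\delta_jp$ shows that $|q_1|+|q_2|$ is at least of order $\sqrt{\delta_j}$, so the last term is negligible. Therefore $P$ contains $T_yE$. By condition (2) the differential of $G_t$ is complex linear and non-zero on $P$, again a contradiction.
\end{proof}

We fix a small $\delta$ and go up to $\CP^4$. The quartic
$$
b=f+w^4
$$
is smooth and meets the hyperplane $w=0$ transversally along $S$. For a section of $\OO(5)$ over $S$, let $\ext$ denote its extension to $\CP^4$ by parallel transport along normal geodesics, cut off by a function of the distance to $S$. This operation is linear and commutes with conjugation. We set
$$
\widehat G_t=g+\ext\big((G_t-g)|_S\big),\qquad s_t=wb-\varepsilon\widehat G_t,\qquad X_t=\{s_t=0\}.
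$$
Then $\widehat G_t=G_t$ on $S$, and $\dbar\widehat G_t$ vanishes on the normal spaces of $S$. The section $s_0=wb-\varepsilon g$ is a quintic form, and $s_1$ is real.

\begin{lemma}\label{lemma:quintic}
For all small $\varepsilon>0$ the section $s_t$ is positive for every $t$.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon_j\to0$, times $t_j\to t$ and zeros $y_j\to y$ at which positivity fails. In an affine chart around $y$ this says that
\begin{equation}\label{eq:fail}
|b\,dw+w\,db-\varepsilon_j\,\partial\widehat G_{t_j}|\le\varepsilon_j|\dbar\widehat G_{t_j}|\qquad\text{at }y_j.
\end{equation}
So $wb$ and $d(wb)$ vanish at $y$, that is, $y\in S$. The covectors $dw$ and $db$ are independent there, and \eqref{eq:fail} gives $|w|+|b|=O(\varepsilon_j)$ at $y_j$. Then $\varepsilon_j\widehat G_{t_j}=wb=O(\varepsilon_j^2)$, so $G_t(y)=0$.

Divide \eqref{eq:fail} by $\varepsilon_j$ and pass to a convergent subsequence. We get a linear combination $\nu$ of $dw$ and $db$ such that $|\nu-\partial\widehat G_t|\le|\dbar\widehat G_t|$ at $y$. Since $\nu$ vanishes on $T_yS$, the left hand side is at least $|\partial(G_t|_S)|$. The right hand side equals $|\dbar(G_t|_S)|$. This contradicts Lemma \ref{lemma:K3}.
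\end{proof}

\begin{lemma}\label{lemma:real}
If $\delta$ and then $\varepsilon$ are small, $\R X_1$ is homeomorphic to $L_k$.
\end{lemma}

\begin{proof}
First we find the zeros of $G_1$ on $\R S=T\sqcup\Sigma$. The real zero set of $G_1$ is transverse to $\R Q_1$, $\R Q_2$ and $\R E$. So up to isotopy we may read off the answer before the corners are rounded. The plane $x_1=0$, and hence $g$, cuts out one circle on $\Sigma$. On the lift $S^1\times\partial K$ of $T$ it cuts out two antipodal curves $\arg\xi=\pm\pi/2$. The zeros of $G_1$ are obtained from those of $g$ by applying $\psi_1$ to the parts which lie on $\R Q_1$.

On $\Sigma$ we still get one circle. On the torus, let us go around $\partial K$ clockwise. Both horizontal segments are traversed from $E_-$ to $E_+$, so by Section \ref{sec:twist} along each of them $\arg\xi$ increases by $2\pi k$. Thus each of the two curves makes $2k$ turns in $\xi$ and $-1$ turn in $\eta$, just as the components of $\Re(\xi\eta^{2k})=0$ do. Their common image in $T$ is an essential simple closed curve, and its isotopy class is determined by its homology class. Hence there is a homeomorphism of $S^3$, commuting with the antipodal map, which takes the solid torus in $\{f\le0\}$ to $N$ and the parts of its boundary where $\pm G_1\ge0$ to $F_\pm$.

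Now we look at the hypersurface. We work in the double cover $S^3\times\R$ of $\RP^4\setminus\{z=0\}$, where $\widehat G_1$ is an odd function. The surface $\{w=f=0\}$ cuts the set $\{wb=0\}$ into four parts. Two lie in $w=0$, namely $\{f\ge0\}$ and $\{f\le0\}$. The other two are the graphs $w=\pm(-f)^{1/4}$ over $\{f\le0\}$. Along the surface, $(w,b)$ are normal coordinates and the four parts are the four half-axes.

Away from this surface, $\{s_1=0\}$ is a small graph over $\{wb=0\}$. Near it we may assume that $\widehat G_1$ does not depend on $(w,b)$. Indeed, the limit argument of Lemma \ref{lemma:quintic}, read over $\R$, shows that for small $\varepsilon$ the zero set stays regular during a linear homotopy between two odd extensions of $G_1$. Then over a point $y$ of the surface we see the hyperbola
$$
wb=\varepsilon G_1(y).
$$
Push each branch, parallel to the bisector of its quadrant, onto the two half-axes which bound that quadrant. This depends continuously on $y$, and it is the identity on the cross when $G_1(y)=0$. So the lift of $\R X_1$ is equivariantly homeomorphic to the result of gluing the four parts in pairs. Where $G_1\ge0$, the part $\{f\ge0\}$ is glued to the upper graph and $\{f\le0\}$ to the lower one. Where $G_1\le0$, it is the other way around. This is the rule \eqref{eq:rule}.

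Over a lift of $\Sigma$ the three copies of the ball are glued in a chain along hemispheres. They form a ball, which just fills the corresponding hole in $\{f\ge0\}$ and turns this part into the solid torus $O$. What is left is the construction of Section \ref{sec:model}.
\end{proof}

\begin{lemma}\label{lemma:class}
There is a class in $H_3(X_1;\Z)$ whose intersection number with $\R X_1$ is $\pm4$.
\end{lemma}

\begin{proof}
The sphere $\Sigma$ is Lagrangian in $S$, so $\Sigma\cdot\Sigma=-2$. Let $Z\subset\CP^3\setminus S$ be the 3-cycle swept out by small normal circles of $S$ over $\Sigma$. It meets $\RP^3$ only in the ball bounded by $\Sigma$ and in the region $f>0$. Its intersection number with the ball is $\pm\Sigma\cdot\Sigma=\pm2$. Since $H_3(\CP^3)=0$, the two contributions cancel if both regions are oriented as parts of $\RP^3$.

For small $\varepsilon$, the complement in $\CP^3$ of a thin neighborhood of $S$ embeds equivariantly in $X_1$ as a graph. So we can view $Z$ as a cycle in $X_1$. In $S^3\times\R$ the lift of $\R X_1$ is the boundary of $\{s_1\ge0\}$. This domain lies on the side of increasing $w$ over the region $f>0$, and on the other side over the ball. Hence an orientation of $\R X_1$ agrees with that of $\RP^3$ on one region and disagrees on the other, and the two contributions add up.
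\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:quintic} and Proposition \ref{prop:known}(1), the $X_t$ form a smooth path of closed symplectic submanifolds of $\CP^4$, and $X_0$ is a smooth complex quintic. By Proposition \ref{prop:known}(2), $X_1$ is symplectomorphic to $X$. Conjugation restricts to an anti-symplectic involution of $X_1$, and by Lemma \ref{lemma:real} its fixed locus is homeomorphic to $L_k$. This proves the first statement.

Now let $k$ vary, and transport all the involutions to $X$. By Lemma \ref{lemma:class} the class of each fixed locus is a primitive vector times $1$, $2$ or $4$. The group $\operatorname{Sp}(H_3(X;\Z))$ is transitive on primitive vectors. So by Proposition \ref{prop:known}(3) these classes lie in finitely many orbits of the monodromy group, and one orbit occurs for infinitely many $k$. Conjugating the corresponding involutions by suitable symplectomorphisms of $X$ makes their fixed loci homologous.
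\end{proof}

\end{document}
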